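\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pall}{\mathcal P_{\mathrm{all}}}
\newcommand{\Pex}{\mathcal P_{\mathrm{exch}}}
\newcommand{\Pig}{\mathcal P_{\mathrm{ign}}}
\newcommand{\aall}{\alpha^*_{\mathrm{all}}}
\newcommand{\aex}{\alpha^*_{\mathrm{exch}}}
\newcommand{\aig}{\alpha^*_{\mathrm{ign}}}
\newcommand{\Rec}{\mathrm{Rec}}

\title{Hierarchical Conformal Prediction without Group-Size Ignorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

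\begin{document}
\maketitle

\begin{abstract}
Generalized hierarchical conformal prediction (GHCP) \citep{mallick} uses $K$ reference groups to predict the next observation in a group from which a small initial sample is available. Its validity requires the group sizes to be independent of the group laws, and its bound on overcoverage is of order $1/K$ at best.

We remove the assumption and sharpen the bound. Our method, Interpolated HCP, is valid with no condition on the sizes. If the test group supplies $n-1$ calibration scores and at most $d$ reference groups are no larger than the initial sample, its overcoverage is at most $(1+d)/\{n(K+1)\}$. It is nontrivial as soon as $\alpha$ reaches this value, and no valid calibration rule can guarantee this at a smaller level. More generally, for every vector of group sizes we find the smallest level at which nontrivial valid prediction is possible. The formula is exact when sizes and laws are jointly exchangeable, and is accurate to $1/\{n(K+1)\}$ when the sizes are arbitrary.
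\end{abstract}

\tableofcontents

\section{Introduction}

When data arrive in groups, the size of a group often says something about its outcomes. Small clinics treat different patients from large hospitals, and a survey gathers few interviews in the areas that are hardest to reach. A prediction set calibrated on the large groups alone may then be badly wrong for a typical group.

Hierarchical conformal prediction (HCP) \citep{lee} permits such dependence, but its calibration makes no use of earlier observations from the test group. \citet{mallick} introduced Generalized HCP (GHCP), which does use them, at the price of assuming that the sizes are ignorable. They left open how to obtain validity when sizes and laws are dependent, and how to remove the randomization in GHCP without halving the miscoverage level. This paper answers both questions and determines what informative sizes must cost.

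\subsection{Problem setup}

There are $K\ge1$ reference groups and a test group with index $M:=K+1$. Group $j$ has a feature $U_j$, an unobserved law $\mu_j$, and observations $Z_{j,i}=(X_{j,i},Y_{j,i})$. We see $N_j$ observations from group $j\in[K]$ and a fixed number $o\ge0$ from the test group. The target is $Y_{M,o+1}$, at miscoverage level $\alpha\in(0,1)$.

\paragraph{Assumptions.}
The first three assumptions are those of \citet{mallick}.

\begin{assumption}[Group-level exchangeability]\label{a:exch}
The pairs $(U_j,\mu_j)$, $j\in[M]$, are exchangeable.
\end{assumption}

\begin{assumption}[Group-size ignorability]\label{a:ign}
The vector $N_{1:K}$ is exchangeable and independent of $(U_{1:M},\mu_{1:M})$.
\end{assumption}

\begin{assumption}[Within-group i.i.d.]\label{a:iid}
Given $(U_{1:M},\mu_{1:M},N_{1:K})$, all observations are independent, with $Z_{j,i}\sim\mu_j$.
\end{assumption}

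Our main coverage theorem omits Assumption~\ref{a:ign} and puts nothing in its place. Some further results use the following condition. It holds in the sampling model of \citet{lee} and allows any dependence between a group's size and its law.

\begin{assumption}[Joint exchangeability]\label{a:joint}
There is a latent size $N_M$ such that the triples $(U_j,\mu_j,N_j)$, $j\in[M]$, are exchangeable.
\end{assumption}

We may take $N_M$ to be independent of the observations given $(U_{1:M},\mu_{1:M},N_{1:K})$. We also extend every group by unobserved draws from $\mu_j$, so that $Z_{j,i}$ is defined for all $i\ge1$.

\paragraph{Scores.}
Fix $m\in\{0,\dots,o\}$. The first $m$ observations in each group are used for local training. The later ones receive real-valued scores
\[
s_{j,i}=s(U_j,Z_{j,1},\dots,Z_{j,m};Z_{j,m+i}),\qquad i\ge1,
\]
for a common function $s$, such as the absolute residual of a global predictor with a local correction. We regard $s$ as fixed, so the assumptions are imposed conditionally on any data used to fit it. This is harmless if those data are independent of the groups, or if they come from prespecified additional groups and Assumption~\ref{a:ign} or~\ref{a:joint} holds. Put
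\[
n:=o+1-m,\qquad L_j:=(N_j-m)_+,\qquad S:=\{j\in[K]:N_j>o\},\qquad D:=K-|S|.
\]
Reference group $j$ supplies $L_j$ scores, and $j\in S$ exactly when $L_j\ge n$. The test group supplies $n-1$ scores, and the test score is $s_*:=s_{M,n}$. A threshold $\tau$ defines the prediction set of all $y$ whose score is at most $\tau$. Its coverage is $\PP\{s_*\le\tau\}$, and it is trivial if $\tau=\infty$.

Let $F_j$ be the distribution function of $s_{j,1}$ given $(U_j,\mu_j,Z_{j,1},\dots,Z_{j,m})$, and let $L=(L_1,\dots,L_K)$. Assumptions~\ref{a:exch} and~\ref{a:iid} imply that
\begin{equation}\label{eq:model}
F_{1:M}\text{ is exchangeable and, given }(F_{1:M},L),\text{ the }s_{j,i}\text{ are independent with }s_{j,i}\sim F_j.
\end{equation}
Let $\Pall$ be the class of all distributions satisfying \eqref{eq:model}. Assumption~\ref{a:ign} leads to the subclass $\Pig$ in which $L$ is exchangeable and independent of $F_{1:M}$. Assumption~\ref{a:joint} leads to the subclass $\Pex$ in which the pairs $(F_j,L_j)$, $j\in[M]$, are exchangeable for some latent $L_M$. Upper bounds on coverage need one more condition.

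\begin{assumption}[No ties]\label{a:ties}
Each $F_j$ is almost surely continuous.
\end{assumption}

\paragraph{Review of GHCP.}
GHCP takes $m=\lfloor o/2\rfloor$, draws a donor $J_0$ uniformly from $S$, and replaces the donor by the test group, padded with infinite scores up to the donor's size. It then takes a weighted quantile over these $|S|$ groups. Write $\rho_o(N)=(N-o)/(N-m)$, so that $1/n\le\rho_o(N)\le1$ for $N>o$. Under Assumptions~\ref{a:exch}--\ref{a:iid}, Theorem~2.1 of \citet{mallick} gives coverage at least $1-\alpha$. In the absence of ties, it bounds the coverage given $|S|>0$ by
\begin{equation}\label{eq:ghcp}
1-\alpha+\EE\left[\frac{1+\rho_o(\max_{j\in S}N_j)}{|S|}\,\middle|\,|S|>0\right].
\end{equation}
This result has two limitations.
\begin{enumerate}[label=(\roman*)]
\item Without Assumption~\ref{a:ign}, the coverage of GHCP can be arbitrarily small. Let $o\ge1$, let the global predictor be zero, and let the groups be i.i.d. With probability $\varepsilon$ a group has size $o+1$ and all its responses are zero. Otherwise it has size one and standard normal responses. When $|S|\ge1/\alpha$ the GHCP threshold is zero. Its coverage is therefore at most $\varepsilon+\PP\{|S|<1/\alpha\}$, which tends to $\varepsilon$ as $K\to\infty$.
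\item The slack in \eqref{eq:ghcp} exceeds $1/K$ however large $o$ is. Also, GHCP is trivial whenever $\alpha<\rho_o(N_{J_0})/|S|$, and this cutoff is close to $1/|S|$ when the reference groups are large.
\end{enumerate}

\subsection{Main contributions}

\begin{enumerate}
\item \textbf{Validity with no assumption on the sizes.}
Interpolated HCP (IHCP) is valid under Assumptions~\ref{a:exch} and~\ref{a:iid} alone (Theorem~\ref{thm:main}). Under the assumptions of GHCP, it reduces the slack in \eqref{eq:ghcp} by a factor of more than $n+1$ (Corollary~\ref{cor:compare}).

\item \textbf{All reference scores, without randomization.}
A version of IHCP uses every score of the groups in $S$, allows local training, and does not halve $\alpha$ (Theorem~\ref{thm:alldata}).

\item \textbf{Optimality for every vector of sizes.}
We determine the smallest level at which a valid rule can be nontrivial (Theorem~\ref{thm:critical}). We show that the overcoverage IHCP incurs for groups without scores is unavoidable (Theorem~\ref{thm:over}). We also give rules that adapt to intermediate sizes (Theorem~\ref{thm:cap}).
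\end{enumerate}

\subsection{Related work}

The closest work is \citet{mallick}, whose setting and scores we adopt. It builds on conformal prediction \citep{vovk} and its hierarchical extensions \citep{dunn,lee}. \citet{symmpi} treat prediction within an observed group through symmetry. When $D=0$, one can truncate all groups to size $o+1$ and pool their scores. Their framework, or Appendix~A.3 of \citet{mallick}, then gives a valid set with slack $1/(nM)$. We claim no novelty for that value in the balanced case. Our contribution concerns unequal and informative sizes, a familiar issue in the analysis of clustered data \citep{hoffman}.

The ingredients of IHCP have precedents. Quantiles of group-wise order statistics appear in \citet{dunn}, \citet{humbert} and \citet{duchi}. Clipping a borrowed threshold between two local ones is the guardrail construction of \citet{gespi}, whose worst-case guarantee for arbitrary auxiliary data holds at an inflated level. \citet{johansson} interpolate between calibration scores without a finite-sample guarantee. Here the borrowed quantile is chosen so that clipping preserves the level $\alpha$.

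\citet{fisch} calibrate a learned quantile predictor on auxiliary tasks, and \citet{bersson} use other groups to improve the score for within-group conformal prediction. Our lower bounds belong to the tradition of infinite-length results in distribution-free inference \citep{barber}.

\section{Main results}

\subsection{Proposed method: Interpolated HCP (IHCP)}

Conformal prediction within the test group needs no assumption on the sizes, but its miscoverage moves in steps of $1/n$. IHCP takes as many whole steps as $\alpha$ allows and uses the reference groups only for the remaining fraction of a step. A reference group that is too small can then be treated pessimistically at little cost.

\paragraph{Step 1: Splitting the level.}
Write $n\alpha=(r-1)+\beta$ with $r\in[n]$ and $\beta\in[0,1)$.

\paragraph{Step 2: Local order statistics.}
Sort the observed test-group scores as $t_1\ge\dots\ge t_{n-1}$, and set $t_0=\infty$ and $t_n=-\infty$.

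\paragraph{Step 3: Reference order statistics.}
For $j\in S$, let $T_j$ be the $r$-th largest of $s_{j,1},\dots,s_{j,n}$. With $Q_{1-\beta}(\nu):=\inf\{t\in\R:\nu((-\infty,t])\ge1-\beta\}$ and $\inf\varnothing=\infty$, put
\begin{equation}\label{eq:q}
q:=Q_{1-\beta}(\nu),\qquad \nu:=\frac1M\sum_{j\in S}\delta_{T_j}+\frac{1+D}{M}\,\delta_\infty .
\end{equation}

\paragraph{Step 4: Constructing the prediction set.}
IHCP returns all $y$ whose score is at most
\begin{equation}\label{eq:tau}
\widehat\tau:=\min\bigl\{t_{r-1},\,\max\{t_r,q\}\bigr\}.
\end{equation}

\subsection{Coverage guarantee}\label{sec:coverage}

\begin{theorem}[Finite-sample coverage of IHCP]\label{thm:main}
Under Assumptions~\ref{a:exch} and~\ref{a:iid}, and more generally for every distribution in $\Pall$,
\[
\PP\{s_*\le\widehat\tau\}\ge1-\alpha,
\qquad\text{and}\qquad
\widehat\tau<\infty\iff\alpha\ge\frac{1+D}{nM}.
\]
If Assumption~\ref{a:ties} also holds, then for every integer $d\ge0$,
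\begin{equation}\label{eq:upper1}
\PP\{s_*\le\widehat\tau\}\le1-\alpha+\frac{1+d}{nM}+\frac{\PP\{D>d\}}{n}.
\end{equation}
If, further, either Assumption~\ref{a:ign} or Assumption~\ref{a:joint} holds, then
\begin{equation}\label{eq:upper2}
\PP\{s_*\le\widehat\tau\}\le1-\alpha+\frac1{nM}+\frac{\PP\{N_1\le o\}}{n}.
\end{equation}
\end{theorem}

Each group outside $S$ costs $1/(nM)$. Replacing the same group by infinite scores in a pooled quantile would cost $1/M$. The IHCP set is also contained in the within-group split conformal set, whose threshold is $t_{r-1}$ and which is trivial for $\alpha<1/n$.

\begin{remark}[Coverage for each group]
Since $\widehat\tau\ge t_r$, the coverage conditional on all group laws and sizes is at least $1-r/n\ge1-\alpha-1/n$. This does not use Assumption~\ref{a:exch}.
\end{remark}

If the sizes are ignorable, the groups outside $S$ can be removed at no cost.

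\begin{corollary}[Comparison with the GHCP coverage bound]\label{cor:compare}
Suppose Assumptions~\ref{a:exch}--\ref{a:iid} hold. Run IHCP with only the groups in $S$ as reference groups. As in GHCP, $s$ may be fitted on the other reference groups. Then the coverage given $N_{1:K}$ is at least $1-\alpha$, and under Assumption~\ref{a:ties} it equals
\[
1-\frac{\lfloor\alpha n(|S|+1)\rfloor}{n(|S|+1)}<1-\alpha+\frac1{n(|S|+1)}.
\]
For $m=\lfloor o/2\rfloor$, the set is nontrivial whenever the GHCP set is.
\end{corollary}

By comparison, the integrand in \eqref{eq:ghcp} is at least $(n+1)/(n|S|)$.

\subsection{Extension: using all reference scores}\label{sec:alldata}

Step 3 uses only $n$ scores from each group. For $j\in S$, let $\nu_j$ be the distribution of the $r$-th largest element of a uniformly chosen $n$-subset of all $L_j$ scores. No sampling is needed to compute it: $\nu_j$ gives the $i$-th largest score the weight
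\[
\binom{i-1}{r-1}\binom{L_j-i}{n-r}\Big/\binom{L_j}{n}.
\]

\begin{theorem}\label{thm:alldata}
Suppose Assumptions~\ref{a:exch} and~\ref{a:iid} hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose Assumption~\ref{a:joint} holds, and replace $\delta_{T_j}$ by $\nu_j$ in \eqref{eq:q}. Then the coverage is at least $1-\alpha$, and \eqref{eq:upper2} holds under Assumption~\ref{a:ties}.
\item Suppose Assumption~\ref{a:ign} holds, allow $s$ to be fitted as in Corollary~\ref{cor:compare}, and use in \eqref{eq:tau}
\[
q=Q_{1-\beta|S|/(|S|+1)}\left(\frac{\delta_\infty+\sum_{j\in S}\nu_j}{|S|+1}\right).
\]
Then the coverage given $N_{1:K}$ is at least $1-\alpha$. Under Assumption~\ref{a:ties}, it is at most $1-\alpha+2/(n|S|)$ on $\{|S|>0\}$.
\end{enumerate}
\end{theorem}

The slack in part (ii) is never larger than that in \eqref{eq:ghcp}. The derandomized procedure in Appendix~C of \citet{mallick} calibrates at level $\alpha/2$ and is stated without local training.

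\subsection{Optimality}\label{sec:opt}

A \emph{calibration rule} maps the observed scores, with their group labels and any independent randomness, measurably to a set $C\subseteq\R$. It is \emph{valid} on a class of distributions if $\PP\{s_*\in C\}\ge1-\alpha$ throughout the class. The rule need not be monotone, symmetric or based on ranks. When $m=0$, $s=y$ and there are no features, every prediction procedure is a calibration rule.

A \emph{profile} is a vector of integers $0\le\ell_1\le\dots\le\ell_K$. Write $L\succeq\ell$ if the sorted entries of $L$ are coordinatewise at least $\ell$. A rule is \emph{nontrivial at $\ell$} if $C\cap[0,\infty)$ has finite Lebesgue measure whenever $L\succeq\ell$. The \emph{critical level} $\aall(\ell)$ is the infimum of the $\alpha\in(0,1]$ for which some rule is valid on $\Pall$ and nontrivial at $\ell$. Define $\aex(\ell)$ and $\aig(\ell)$ in the same way.

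For any finite list $\ell$ of counts, put $\bar\ell_j=\min\{\ell_j,n\}$ and
\begin{equation}\label{eq:psi}
\Psi(\ell):=\frac{\#\{j:\ell_j=0\}}{n}+\EE\left[\max_{j:\ell_j\ge1}\frac{V_j^{\,n/\bar\ell_j-1}}{\bar\ell_j}\right],
\end{equation}
where the $V_j$ are independent and uniform on $[0,1]$, and an empty maximum is zero. The $j$-th variable in the maximum has mean $1/n$ and is at most $1/\bar\ell_j$. Hence appending a count to $\ell$ raises $\Psi$ by an amount in $[0,1/n]$, and
\begin{equation}\label{eq:psibound}
\Psi(\ell)\le\min_{k\in[n]}\left\{\frac1k+\frac{\#\{j:\ell_j<k\}}{n}\right\}.
\end{equation}

\begin{theorem}[Critical levels]\label{thm:critical}
The following hold for every profile $\ell$.
\begin{enumerate}[label=(\roman*)]
\item For jointly exchangeable sizes,
\[
\aex(\ell)=\frac1M\max_{k\in[K]}\Psi(\ell_1,\dots,\ell_k,\ell_k).
\]
\item For arbitrary sizes,
\[
\frac{\Psi(\ell)}{M}\le\aex(\ell)\le\aall(\ell)\le\frac{\Psi(\ell)}{M}+\frac1{nM}.
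\]
\item For ignorable sizes,
\[
\frac{1-e^{-1}}{n+\sum_j\bar\ell_j}\le\aig(\ell)\le\frac1{n+\sum_j\bar\ell_j},
\]
with equality on the right if $\ell_K\le n$.
\end{enumerate}
\end{theorem}

Let $\ell^{(d)}$ be the profile with $d$ zeros and $K-d$ entries equal to $n$, so that $L\succeq\ell^{(d)}$ means $D\le d$. Part (i) and Theorem~\ref{thm:main} give
\[
\aex(\ell^{(d)})=\aall(\ell^{(d)})=\frac{1+d}{nM}.
\]
Thus IHCP attains the critical level for all $d$ simultaneously. The next result shows that its overcoverage at these profiles is also necessary, under every ignorable distribution.

\begin{theorem}[Unavoidable overcoverage]\label{thm:over}
Let $d\in[K]$ and $(1+d)/(nM)\le\alpha<1/n$. Let $P\in\Pig$ be any distribution under which $L$ is a rearrangement of $\ell^{(d)}$. Every rule that is valid on $\Pex$ and nontrivial at $\ell^{(d)}$ satisfies
\[
P\{s_*\notin C\}\le\frac{\alpha nM-d}{n(M-d)}=\alpha-\frac{d(1-n\alpha)}{n(M-d)}.
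\]
Under Assumption~\ref{a:ties}, IHCP has miscoverage exactly $(\lfloor\alpha nM\rfloor-d)/\{n(M-d)\}$ under $P$.
\end{theorem}

\subsection{Extension: groups of intermediate size}\label{sec:cap}

IHCP ignores the scores of groups with $0<L_j<n$, although by Theorem~\ref{thm:critical} they can lower the critical level. We use them as follows. For $\gamma\in[0,1)$ and an independent uniform $\xi\in[0,1)$, let $\tau_\gamma:=t_{\lfloor n\gamma+\xi\rfloor}$ be the smoothed within-group conformal threshold \citep{vovk}. It is infinite with positive probability when $\gamma<1/n$. To \emph{cap} a threshold is to replace it by its minimum with the largest observed score in all groups.

\begin{theorem}[Adaptation to the observed sizes]\label{thm:cap}
The following hold, with Assumption~\ref{a:ties} needed only for the upper bounds on coverage.
\begin{enumerate}[label=(\roman*)]
\item On $\Pex$, let $\Delta=\{\Psi(L)+1/n\}/M$. On $\Pig$, let $\Delta=1/(n+\sum_j\min\{L_j,n\})$. Use the threshold $\tau_{(\alpha-\Delta)_+}$, capped if $\Delta\le\alpha$. In both cases the coverage lies in $[1-\alpha,\,1-\alpha+\EE\Delta]$.
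\item On $\Pall$, fix $\kappa\in(0,\alpha]$. Use the threshold $\tau_{\alpha-\kappa}$, capped if
\[
\frac1M\left\{\frac{\pi^2}{6}\Psi(L)+\frac1n\right\}\le\kappa .
\]
Then the coverage lies in $[1-\alpha,\,1-\alpha+\kappa]$. For $\kappa<\alpha$, the lower bound also holds with the IHCP threshold at level $\alpha-\kappa$ in place of $\tau_{\alpha-\kappa}$.
\end{enumerate}
\end{theorem}

On $\Pex$, the quantity $\Delta$ is within $1/(nM)$ of the critical level of the observed profile. If every reference group has at least one score, then \eqref{eq:psibound} gives $\Delta\le(n+1)/(nM)$, which is below the slack in \eqref{eq:ghcp}.

\section{Examples}

The values in this section are computed from the formulas above.

\paragraph{Large reference groups.}
The fixed-size simulation of \citet{mallick} has ten groups of size $21$ in the donor pool and $m=\lfloor o/2\rfloor$. Table~\ref{tab} compares the two methods on these ten groups. At $\alpha=0.05$, GHCP is nontrivial for $o\ge14$, and IHCP is nontrivial for $o\ge1$.

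\begin{table}[ht]
\centering
\caption{Guarantees with $K=10$ and $N_j\equiv21$.}\label{tab}
\small
\begin{tabular}{lccccc}
\toprule
Initial sample size $o$&0&5&10&15&20\\
\midrule
GHCP: slack in \eqref{eq:ghcp}&0.200&0.184&0.169&0.143&0.109\\
GHCP: smallest nontrivial $\alpha$&0.100&0.084&0.069&0.043&0.009\\
IHCP: slack and smallest nontrivial $\alpha$&0.091&0.023&0.015&0.010&0.008\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The price of informative sizes.}
If all counts equal $c\le n$, then $\aex=\aig=1/(n+Kc)$, so ignorability gains nothing. Now fix $n$, let $K\to\infty$, and let half of the counts equal $n$. If the others equal one, then $\aex\sim1/K$ and $\aig\sim2/\{(n+1)K\}$. If the others equal zero, then $\aex\to1/(2n)$ while $\aig\to0$.

\section{Discussion}

Ignorability is not needed to combine an initial test-group sample with reference groups. What it affects is how small $\alpha$ can be. With ignorable sizes, the critical level is governed by the total number of scores, counting at most $n$ per group. With informative sizes, it is governed by the smallest groups, through $\Psi$.

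Some questions remain. For arbitrary sizes and a general profile, Theorem~\ref{thm:critical} leaves a window of width $1/(nM)$. The rules in Theorem~\ref{thm:cap} achieve their upper bounds by randomizing, and they use the reference scores only through their maximum. Finally, our optimality statements concern coverage and nontriviality. We have not studied width, and pooling may give shorter sets when the groups are large and nearly identical.

{\small
\begin{thebibliography}{99}
\bibitem[Barber et~al.(2021)]{barber} R.~F. Barber, E.~J. Cand\`es, A.~Ramdas, and R.~J. Tibshirani. The limits of distribution-free conditional predictive inference. \emph{Information and Inference}, 2021.
\bibitem[Bashari et~al.(2025)]{gespi} M.~Bashari, Y.~Lee, R.~M. Lotan, E.~Dobriban, and Y.~Romano. General synthetic-powered inference. arXiv:2509.20345, 2025.
\bibitem[Bersson and Hoff(2022)]{bersson} E.~Bersson and P.~D. Hoff. Optimal conformal prediction for small areas. arXiv:2204.08122, 2022.
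\bibitem[Dobriban and Yu(2023)]{symmpi} E.~Dobriban and M.~Yu. SymmPI: Predictive inference for data with group symmetries. arXiv:2312.16160, 2023.
\bibitem[Duchi et~al.(2025)]{duchi} J.~C. Duchi, S.~Gupta, K.~Jiang, and P.~Sur. Predictive inference in multi-environment scenarios. \emph{Statistical Science}, 2025.
\bibitem[Dunn et~al.(2023)]{dunn} R.~Dunn, L.~Wasserman, and A.~Ramdas. Distribution-free prediction sets for two-layer hierarchical models. \emph{Journal of the American Statistical Association}, 2023.
\bibitem[Fisch et~al.(2021)]{fisch} A.~Fisch, T.~Schuster, T.~Jaakkola, and R.~Barzilay. Few-shot conformal prediction with auxiliary tasks. In \emph{ICML}, 2021.
\bibitem[Hoffman et~al.(2001)]{hoffman} E.~B. Hoffman, P.~K. Sen, and C.~R. Weinberg. Within-cluster resampling. \emph{Biometrika}, 2001.
\bibitem[Humbert et~al.(2023)]{humbert} P.~Humbert, B.~Le~Bars, A.~Bellet, and S.~Arlot. One-shot federated conformal prediction. In \emph{ICML}, 2023.
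\bibitem[Johansson et~al.(2015)]{johansson} U.~Johansson, E.~Ahlberg, H.~Bostr\"om, L.~Carlsson, H.~Linusson, and C.~S\"onstr\"od. Handling small calibration sets in Mondrian inductive conformal regressors. In \emph{Statistical Learning and Data Sciences}, 2015.
\bibitem[Lee et~al.(2023)]{lee} Y.~Lee, R.~F. Barber, and R.~Willett. Distribution-free inference with hierarchical data. arXiv:2306.06342, 2023.
\bibitem[Mallick et~al.(2026)]{mallick} S.~Mallick, E.~Tchetgen~Tchetgen, E.~Dobriban, and Y.~Lee. Generalized hierarchical conformal prediction. arXiv:2608.15500, 2026.
\bibitem[Vovk et~al.(2005)]{vovk} V.~Vovk, A.~Gammerman, and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\end{thebibliography}
}

\appendix

\section{Background}

We use two standard facts. For a finitely supported probability measure $\nu$ on $\R\cup\{\infty\}$, $\beta\in[0,1)$ and $t\in\R$,
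\begin{equation}\label{eq:quant}
t>Q_{1-\beta}(\nu)\iff\nu([t,\infty])\le\beta .
\end{equation}
If $T$ has a finitely supported law $\bar\nu$ on $\R$, then for $v\in[0,1]$,
\begin{equation}\label{eq:pit}
\PP\{\bar\nu([T,\infty))\le v\}\le v\le\PP\{\bar\nu((T,\infty))\le v\}.
\end{equation}
The second inequality also holds, trivially, for $v<0$. Throughout, $0^0=1$.

\section{Proofs for Sections~\ref{sec:coverage} and~\ref{sec:alldata}}

Using the unobserved scores where necessary, define $T_j$ for every $j\in[M]$ as the $r$-th largest of $s_{j,1},\dots,s_{j,n}$. Write $T=T_M$. The following lemma reduces the problem to predicting $T$, and shows that errors in that problem are divided by $n$.

\begin{lemma}\label{lem:reduce}
Suppose $s_{M,1},\dots,s_{M,n}$ are exchangeable given $q$. Then the threshold \eqref{eq:tau} satisfies
\[
\PP\{s_*>\widehat\tau\}\le\frac{r-1+\PP\{T>q\}}{n},
\]
with equality if these scores are almost surely distinct.
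\end{lemma}

\begin{proof}
Let $R_i=\#\{k\in[n]:s_{M,k}\ge s_{M,i}\}$. For $k\in\{0,\dots,n\}$, we have $s_*>t_k$ exactly when $R_n\le k$. So $s_*>\widehat\tau$ exactly when $R_n\le r-1$, or $R_n=r$ and $s_*>q$. Since $R_n=r$ implies $s_*=T$,
\[
\{s_*>\widehat\tau\}=\bigl\{R_n\le r-1+\1\{T>q\}\bigr\}.
\]
As $T$ is symmetric in the $n$ scores, the probability of this event is unchanged if $R_n$ is replaced by any $R_i$. At most $k$ indices satisfy $R_i\le k$, and exactly $k$ do if there are no ties. Averaging over $i$ proves the claim.
\end{proof}

By \eqref{eq:model}, the lemma applies whenever $q$ is computed from the reference scores and counts.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $R=\#\{j\in[M]:T_j\ge T\}$. The variables $T_1,\dots,T_M$ do not involve the sizes, and they are exchangeable by \eqref{eq:model}. From \eqref{eq:q},
\[
R\le M\nu([T,\infty])\le R+D .
\]
By \eqref{eq:quant}, $\PP\{T>q\}\le\PP\{R\le\beta M\}\le\beta$. Lemma~\ref{lem:reduce} bounds the miscoverage by $(r-1+\beta)/n=\alpha$.

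If $r\ge2$, then $\widehat\tau\le t_1<\infty$ and $\alpha\ge1/n\ge(1+D)/(nM)$. If $r=1$, then $\widehat\tau$ is finite exactly when $q$ is, that is, when $(1+D)/M\le\beta=n\alpha$.

Under Assumption~\ref{a:ties}, $R$ is uniform on $[M]$. Hence
\[
\PP\{T>q\}\ge\PP\{R+D\le\beta M\}\ge\PP\{R\le\beta M-d\}-\PP\{D>d\}\ge\beta-\frac{1+d}{M}-\PP\{D>d\},
\]
and the equality case of Lemma~\ref{lem:reduce} gives \eqref{eq:upper1}.

For \eqref{eq:upper2}, put $D^*=D$ under Assumption~\ref{a:ign}, and $D^*=\#\{j\in[M]:N_j\le o\}$ under Assumption~\ref{a:joint}. In both cases $D\le D^*$ and $\EE D^*\le M\,\PP\{N_1\le o\}$. Moreover, $R$ is uniform given $D^*$, by independence in the first case and by symmetry in the second. Thus $\PP\{T>q\}\ge\beta-(1+\EE D^*)/M$, which gives \eqref{eq:upper2}. \qed

\subsection{Proof of Corollary~\ref{cor:compare}}

Condition on $N_{1:K}$ and on the data from the reference groups outside $S$. By Assumptions~\ref{a:exch}--\ref{a:iid}, the groups in $S\cup\{M\}$ then satisfy \eqref{eq:model}. The preceding proof applies with $|S|+1$ in place of $M$ and with $D=0$. Without ties it gives $\PP\{T>q\}=\lfloor\beta(|S|+1)\rfloor/(|S|+1)$, and Lemma~\ref{lem:reduce} gives the stated coverage.

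If $S\ne\varnothing$, then $1/\{n(|S|+1)\}<\rho_o(N_{J_0})/|S|$, which proves the last claim. If $S=\varnothing$, both methods use the threshold $t_{r-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:alldata}}

\paragraph{Part (i).}
We apply the weighting argument of \citet{lee} to $n$-subsets. For each $j\in[M]$, define $\nu_j^\circ$ like $\nu_j$, from the first $\max\{L_j,n\}$ scores of group $j$. Let $\bar\nu=M^{-1}\sum_j\nu^\circ_j$ and $D^*=\#\{j\in[M]:L_j<n\}$. Given $(\nu^\circ_j,L_j)_{j\in[M]}$, the variable $T$ has law $\nu_M^\circ$, by exchangeability within the test group. These $M$ pairs are exchangeable, so $T$ has law $\bar\nu$ given $(\bar\nu,D^*)$. The measure $\nu$ used by the procedure satisfies
\[
\bar\nu([T,\infty))\le\nu([T,\infty])\le\bar\nu((T,\infty))+\frac{1+D^*}{M},
\]
where the second inequality uses Assumption~\ref{a:ties}. By \eqref{eq:quant} and \eqref{eq:pit}, the first inequality gives $\PP\{T>q\}\le\beta$, and the second gives $\PP\{T>q\}\ge\beta-(1+\EE D^*)/M$. Now apply Lemma~\ref{lem:reduce}.

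\paragraph{Part (ii).}
Here we use the donation idea of \citet{mallick}, but only in the analysis. Condition as in the proof of Corollary~\ref{cor:compare}. If $S=\varnothing$, then $q=\infty$ and validity follows from Lemma~\ref{lem:reduce}. Otherwise let $k=|S|$ and draw $J$ uniformly from $S$. Build $\nu'$ like $\nu_J$, but from the first $L_J$ scores of the test group, and put $\bar\nu=(\nu'+\sum_{j\in S\setminus\{J\}}\nu_j)/k$.

Exchanging groups $J$ and $M$ shows that $(\bar\nu,T)$ has the law of $(k^{-1}\sum_{j\in S}\nu_j,\,T_J)$. Given $J$ and all the $\nu_j$, the variable $T_J$ has law $\nu_J$. Hence $T$ has law $\bar\nu$ given $\bar\nu$.

Put $A=1+\sum_{j\in S}\nu_j([T,\infty))$. By \eqref{eq:quant}, $T>q$ exactly when $A\le\beta k$. Also
\[
k\,\bar\nu([T,\infty))\le A\le2+k\,\bar\nu((T,\infty)),
\]
where the second inequality uses Assumption~\ref{a:ties}. By \eqref{eq:pit}, these give $\PP\{T>q\}\le\beta$ and $\PP\{T>q\}\ge\beta-2/k$. Lemma~\ref{lem:reduce} completes the proof. \qed

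\section{Proofs for Sections~\ref{sec:opt} and~\ref{sec:cap}}

Let $\Rec$ be the event that $s_*$ is strictly larger than every observed score. Lemma~\ref{lem:stretch} identifies each critical level with a worst-case probability of this event. Lemmas~\ref{lem:index}--\ref{lem:ign} bound that probability in the three classes.

In proving upper bounds on probabilities of $\Rec$, we may assume that all $F_j$ are continuous. Indeed, adding independent uniform noise on $[0,\varepsilon]$ to every score preserves each class, and a strict record remains a record for all sufficiently small $\varepsilon$.

\subsection{Four lemmas}

\begin{lemma}\label{lem:stretch}
For each of the three classes $\mathcal P$, the critical level at $\ell$ equals $\sup_{P\in\mathcal P}P\{\Rec,\,L\succeq\ell\}$.
\end{lemma}

\begin{proof}
Consider the threshold that equals the largest observed score when $L\succeq\ell$ (or $-\infty$ if there is none), and $\infty$ otherwise. It is nontrivial at $\ell$ and has miscoverage $P\{\Rec,L\succeq\ell\}$. This gives one inequality.

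Conversely, take a valid rule that is nontrivial at $\ell$, and fix $P\in\mathcal P$ and $\varepsilon>0$. Partition $\R$ into intervals numbered $1,\dots,B$ from left to right. Let $E_b$ be the event that $L\succeq\ell$, that $s_*$ lies in interval $b$, and that all observed scores lie in earlier intervals. A sufficiently fine partition gives $\sum_bP(E_b)\ge P\{\Rec,L\succeq\ell\}-\varepsilon$.

Replace each score in interval $b$ by an independent uniform variable on $[0,a_b]$. For any positive $a_1,\dots,a_B$, the new distribution is again in $\mathcal P$. Apply the rule to the new scores, and let $|C|$ be the measure of $C\cap[0,\infty)$. On $E_b$, the set $C$ depends on $a_1,\dots,a_{b-1}$ but not on the later $a$'s, and $|C|<\infty$. The probability that $E_b$ occurs and the new test score is covered is at most
\[
\EE\bigl[\1_{E_b}\min\{1,|C|/a_b\}\bigr].
\]
By dominated convergence, we can choose $a_1,a_2,\dots$ in turn so that each of these terms is at most $\varepsilon/B$. Validity then gives $\alpha\ge P\{\Rec,L\succeq\ell\}-2\varepsilon$.
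\end{proof}

\begin{lemma}\label{lem:index}
For counts $\ell_1,\dots,\ell_k\ge0$ and continuous distribution functions $F_1,\dots,F_k$, let
\[
p_J:=\int F_J^{\,n-1}\prod_{j\ne J}F_j^{\ell_j}\,dF_J,\qquad J\in[k].
\]
Then $\sup_{F_1,\dots,F_k}\sum_Jp_J=\Psi(\ell_1,\dots,\ell_k)$, and the supremum is approached by laws on $[-1,3]$. In particular, $\Psi$ is nonincreasing in each count.
\end{lemma}

Here $p_J$ is the probability of a record when group $J$ is the test group.

\begin{proof}
If $\ell_J=0$, then $p_J\le\int F_J^{n-1}dF_J=1/n$. For the groups with $\ell_j\ge1$, take independent $H_j$ with distribution functions $F_j^{\ell_j}$. The variables $V_j=F_j(H_j)^{\ell_j}$ are independent and uniform. Since $F_J^{n-1}dF_J=\ell_J^{-1}F_J^{n-\ell_J}d(F_J^{\ell_J})$, for $1\le\ell_J\le n$ we have
\begin{equation}\label{eq:index}
p_J=\EE\Bigl[\Lambda_J\1\{H_J=\max_jH_j\}\Bigr],\qquad
\Lambda_J:=\frac{F_J(H_J)^{n-\ell_J}}{\ell_J}=\frac{V_J^{\,n/\ell_J-1}}{\ell_J}.
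\end{equation}
For the upper bound, we may replace each $\ell_j$ by $\bar\ell_j$, since this can only increase the $p_J$. The events in \eqref{eq:index} are almost surely disjoint, so these terms sum to at most $\EE\max_J\Lambda_J$. Hence $\sum_Jp_J\le\Psi(\ell)$.

For the lower bound, we choose laws under which the largest $H_j$ carries the largest $\Lambda_j$. For $1\le\ell_j<n$, take $F_j(t)=(\ell_jt)^{1/(n-\ell_j)}$ on $[0,1/\ell_j]$, so that $\Lambda_j=H_j$. Let $H$ be the maximum of these $H_j$, or zero if there are none. Make each group with $\ell_j=0$ uniform on $[2,3]$, so that it contributes exactly $1/n$.

If no count is at least $n$, the nonempty groups contribute $\EE H$ by \eqref{eq:index}, as required. Otherwise, make one group with $\ell_j\ge n$ uniform on $[1/n,1/n+\varepsilon]$, where $\varepsilon<1$, and make all other such groups uniform on $[-1,0]$. The nonempty groups then contribute at least
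\[
\EE\bigl[H\1\{H>1/n+\varepsilon\}\bigr]+\frac1n\PP\{H\le1/n\}.
\]
As $\varepsilon\to0$, this tends to $\EE\max\{H,1/n\}$, which is the expectation in \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{lem:all}
For every $P\in\Pall$, every profile $\ell$ and every $\psi>0$,
\[
P\{\Rec,\,L\succeq\ell\}\le\frac{\Psi(\ell)+1/n}{M},\qquad
P\{\Rec,\,\Psi(L)\le\psi\}\le\frac{\pi^2\psi/6+1/n}{M}.
\]
\end{lemma}

\begin{proof}
For $f\in[0,1]^K$, write $\sigma(f)=\sum_{j\le K}(1-f_j^n)/n$. Let $\mathcal L$ be a set of count vectors, and suppose that $G:\R\to[0,1]$ is nonincreasing and satisfies
\begin{equation}\label{eq:envelope}
\prod_{j\le K}f_j^{L_j}\le G(\sigma(f))\qquad\text{for all }L\in\mathcal L,\ f\in[0,1]^K.
\end{equation}
Put $W(t)=\sum_{j\le M}\{1-F_j(t)^n\}/n$. This function is continuous, nonincreasing and symmetric in the groups, and $\sigma(F_1(t),\dots,F_K(t))\ge W(t)-1/n$. Condition on $(F_{1:M},L)$, apply \eqref{eq:envelope}, and then use the exchangeability of $F_{1:M}$. This gives
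\begin{align}
P\{\Rec,\,L\in\mathcal L\}
&\le\EE\int G(W-1/n)\,F_M^{n-1}\,dF_M\notag\\
&=\frac1M\,\EE\int G(W-1/n)\,d(-W)
\le\frac1M\left(\frac1n+\int_0^\infty G(v)\,dv\right).\label{eq:intG}
\end{align}
It remains to find a suitable $G$ for each of the two claims.

\medskip\noindent\textbf{The set $\{L\succeq\ell\}$.}
By symmetry and monotonicity, it suffices to verify \eqref{eq:envelope} for $L=\ell$. Let $I=\{j:\ell_j\ge1\}$ and $d=K-|I|$. If $I$ is empty, take $G(v)=\1\{v\le K/n\}$, whose integral is $\Psi(\ell)$. Otherwise, for $\lambda\ge0$ and $j\in I$, put
\[
\Phi_j(\lambda)=\min\{1,\lambda\ell_j\}^{1/n},\qquad
\Pi(\lambda)=\prod_{j\in I}\Phi_j(\lambda)^{\ell_j},\qquad
v(\lambda)=\frac dn+\sum_{j\in I}\frac{1-\Phi_j(\lambda)^n}{n}.
\]
For $\lambda>0$, the function $x\mapsto(1-x^n)/n+\lambda\ell_j\log x$ on $(0,1]$ is maximized at $\Phi_j(\lambda)$. Summing over $j\in I$ shows that $\sigma(f)\ge v(\lambda)$ implies $\prod_jf_j^{\ell_j}\le\Pi(\lambda)$. The same implication is immediate for $\lambda=0$.

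On $[0,1/\min_{j\in I}\ell_j]$, the function $v$ decreases continuously and strictly from $K/n$ to $d/n$. Define $G(v(\lambda))=\Pi(\lambda)$, with $G=1$ below $d/n$ and $G=0$ above $K/n$. Then \eqref{eq:envelope} holds. Each $\Phi_j$ is a continuous distribution function, so Lemma~\ref{lem:index} gives
\[
\int_0^\infty G=\frac dn+\sum_{J\in I}\int\Phi_J^{n-1}\,\Pi\,d\Phi_J\le\frac dn+\Psi\bigl((\ell_j)_{j\in I}\bigr)=\Psi(\ell).
\]
Substituting in \eqref{eq:intG} proves the first claim.

\medskip\noindent\textbf{The set $\{\Psi(L)\le\psi\}$.}
Fix such an $L$ and $f\in(0,1]^K$, and write $\prod_jf_j^{L_j}=e^{-z}$. Choose continuous distribution functions taking the values $f_j^\theta$ at $-\theta$, for $\theta\in[0,1]$. The function $u(\theta)=\sum_j(1-f_j^{n\theta})/n$ is concave, with $u(0)=0$ and $u(1)=\sigma(f)$. Lemma~\ref{lem:index}, followed by Chebyshev's integral inequality for two nonincreasing functions, gives
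\[
\psi\ge\int_0^1e^{-z\theta}u'(\theta)\,d\theta\ge\sigma(f)\int_0^1e^{-z\theta}\,d\theta .
\]
Thus $\sigma(f)\le g(z)$, where $g(z)=\psi z/(1-e^{-z})$ increases continuously and strictly from $g(0)=\psi$. Let $G(v)=\PP\{g(E)\ge v\}$ for a standard exponential variable $E$. Then $G(\sigma(f))\ge G(g(z))=e^{-z}$. By continuity, \eqref{eq:envelope} holds on all of $[0,1]^K$. Finally,
\[
\int_0^\infty G=\EE g(E)=\psi\int_0^\infty\frac{z}{e^z-1}\,dz=\frac{\pi^2\psi}{6},
\]
and \eqref{eq:intG} proves the second claim.
\end{proof}

\begin{lemma}\label{lem:ign}
For every $P\in\Pig$, we have $P\{\Rec\mid L\}\le1/(n+\sum_j\min\{L_j,n\})$.
\end{lemma}

\begin{proof}
Condition on $L$, which leaves $F_{1:M}$ exchangeable. Keep $n_j=\min\{L_j,n\}$ scores from reference group $j$, and $n$ from the test group. Let $\pi_j$ be the probability that a specified score in group $j$ is the largest of those kept. Then $P\{\Rec\mid L\}\le\pi_M$ and $n\pi_M+\sum_{j\le K}n_j\pi_j=1$, where empty groups are omitted. It suffices to prove $\pi_j\ge\pi_M$. For $n_j=n$ this is an equality, by symmetry.

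Let $1\le k:=n_j<n$, and write $c=n-k$, $F=F_j$ and $G=F_M$. Let $h$ be the largest kept score in the other groups, or $-\infty$ if there is none. Averaging over the exchange of $F$ and $G$ gives
\begin{align*}
2\pi_j&=\EE\int_h^\infty\bigl(F^{k-1}G^n\,dF+G^{k-1}F^n\,dG\bigr),\\
2\pi_M&=\EE\int_h^\infty\bigl(F^{n-1}G^k\,dF+G^{n-1}F^k\,dG\bigr).
\end{align*}
The second integrand vanishes where $FG=0$. Where $FG>0$, put $w=\log(F/G)$ and $\phi=(4/c)\{\cosh(cw/2)-1\}\ge0$. The first integrand minus the second is
\[
(FG)^k(G^c-F^c)\,dw=-(FG)^{k+c/2}\,d\phi .
\]
Since $\phi(\infty)=0$, integration by parts from any $a$ with $F(a)G(a)>0$ gives
\[
-\int_a^\infty(FG)^{k+c/2}\,d\phi=\{F(a)G(a)\}^{k+c/2}\phi(a)+\int_a^\infty\phi\;d\bigl\{(FG)^{k+c/2}\bigr\}\ge0 .
\]
Letting $a$ decrease to the left endpoint of $(h,\infty)\cap\{FG>0\}$ proves $\pi_j\ge\pi_M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

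By Lemma~\ref{lem:stretch}, we must evaluate $\sup_PP\{\Rec,L\succeq\ell\}$.

\paragraph{Part (i).}
Condition on the multiset of the $M$ pairs $(F_j,L_j)$, and list them so that their counts satisfy $c_1\le\dots\le c_M$. The test group is equally likely to be any entry. Let $A$ be the set of $J$ for which deleting $c_J$ leaves counts $\succeq\ell$. The conditional probability of $\{\Rec,L\succeq\ell\}$ is $M^{-1}\sum_{J\in A}p_J$.

Suppose $A$ is nonempty, and let $a=\max A$. Dropping the groups after $a$ can only increase $p_1,\dots,p_a$, so Lemma~\ref{lem:index} gives $\sum_{J\in A}p_J\le\Psi(c_1,\dots,c_a)$. If $a=1$, this equals $1/n\le\Psi(\ell_1,\ell_1)$. If $a\ge2$, then $a\in A$ implies $c_j\ge\ell_j$ for $j<a$, and so $c_a\ge\ell_{a-1}$. Hence $\Psi(c_1,\dots,c_a)\le\Psi(\ell_1,\dots,\ell_{a-1},\ell_{a-1})$. This proves the upper bound.

For the lower bound, fix $k\in[K]$. Take $k+1$ groups with counts $\ell_1,\dots,\ell_k,\ell_k$ and the nearly optimal laws of Lemma~\ref{lem:index}. Add groups with counts $\ell_{k+1},\dots,\ell_K$ and laws on $[-3,-2]$. Permute the $M$ pairs uniformly. The resulting distribution is in $\Pex$, and $L\succeq\ell$ whenever the test group is one of the first $k+1$. So $P\{\Rec,L\succeq\ell\}$ is at least $\Psi(\ell_1,\dots,\ell_k,\ell_k)/M$, up to an arbitrarily small error.

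\paragraph{Part (ii).}
The first inequality follows from part (i) with $k=K$. The second holds because $\Pex\subseteq\Pall$. The third is the first claim of Lemma~\ref{lem:all}.

\paragraph{Part (iii).}
The upper bound is Lemma~\ref{lem:ign}. For the lower bounds, let $L$ be an independent, uniformly random rearrangement of $\ell$. If all groups share one continuous law, then $P\{\Rec\}=1/(n+\sum_j\ell_j)$. This proves equality when $\ell_K\le n$.

In general, draw $\theta_1,\dots,\theta_M$ independently and uniformly from $[1,2]$. Let each score in group $j$ be uniform on $[\theta_j,\theta_j+\varepsilon]$ with probability $1/n$, and zero otherwise. A group with count $\ell_j$ has a nonzero score with probability $b_j:=1-(1-1/n)^{\ell_j}\le\bar\ell_j/n$. As $\varepsilon\to0$, $P\{\Rec\}$ tends to
\[
\frac{1-(1-1/n)^n}{n}\int_0^1\prod_j(1-vb_j)\,dv
\ge\frac{1-e^{-1}}{n}\int_0^1(1-v)^{\sum_jb_j}\,dv
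\ge\frac{1-e^{-1}}{n+\sum_j\bar\ell_j}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:over}}

Let $F^*$ be the equal mixture of the uniform laws on $[0,a_1],\dots,[0,a_B]$. Draw $F_{1:M}$ as under $P$, and independently draw a uniform $d$-subset $A$ of $[M]$. Give group $j$ the pair $(F^*,0)$ if $j\in A$, and $(F_j,n)$ otherwise. This defines $P'\in\Pex$. Given $M\notin A$, the observed data and the test score have the same joint law as under $P$.

Given $M\in A$, we have $L\succeq\ell^{(d)}$, and $F^*$ affects only the test group. Let $E_b$ be the event that the test score comes from mixture component $b$ and the other $n-1$ scores in its group come from earlier components. The total probability of these events tends to $1/n$ as $B\to\infty$. Choosing $B$ large, and then $a_1,a_2,\dots$ in turn as in Lemma~\ref{lem:stretch}, makes the miscoverage given $M\in A$ at least $1/n-\varepsilon$. Validity under $P'$ gives
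\[
\alpha\ge\frac{M-d}{M}\,P\{s_*\notin C\}+\frac dM\left(\frac1n-\varepsilon\right).
\]
Letting $\varepsilon\to0$ proves the bound.

For IHCP, we have $r=1$ and $\beta=n\alpha$. Under $P$, the rank $R'=1+\#\{j\in S:T_j\ge T\}$ is uniform on $[M-d]$. By \eqref{eq:quant}, $T>q$ exactly when $R'+d\le\alpha nM$. Lemma~\ref{lem:reduce} gives the stated miscoverage. \qed

\subsection{Proof of Theorem~\ref{thm:cap}}

Let $\gamma$ be a function of $L$. Given all laws and counts, the probability that $s_*>\tau_\gamma$ is at most $\EE\lfloor n\gamma+\xi\rfloor/n=\gamma$, with equality under Assumption~\ref{a:ties}. Capping can only increase miscoverage, which proves the upper bounds on coverage. Capping creates a new error only on $\Rec$, and we use this for the lower bounds.

On $\Pex$, condition on the multiset of pairs $(F_j,L_j)$, and put $\Delta^\circ=\Psi(L_1,\dots,L_M)/M$. This quantity is now fixed. It is at most $\Delta$, because appending a count raises $\Psi$ by at most $1/n$. If $\Delta^\circ>\alpha$, the threshold is $\tau_0=\infty$ and there is no error. Otherwise, Lemma~\ref{lem:index} bounds the probability of $\Rec$ by $\Delta^\circ$, and the miscoverage is at most $(\alpha-\Delta^\circ)+\Delta^\circ=\alpha$.

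On $\Pig$, condition on $L$ and argue in the same way, with $\Delta^\circ=\Delta$ and Lemma~\ref{lem:ign}.

On $\Pall$, the cap is applied when $\Psi(L)\le\psi:=6(M\kappa-1/n)/\pi^2$. If $\psi\le0$, this never happens. Otherwise, Lemma~\ref{lem:all} shows that the cap creates a new error with probability at most $\kappa$. The uncapped threshold has miscoverage at most $\alpha-\kappa$, whether it is $\tau_{\alpha-\kappa}$ or, by Theorem~\ref{thm:main}, the IHCP threshold at that level. \qed

\end{document}
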